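\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title[Mizohata--Takeuchi for the hyperbolic paraboloid]{An elementary proof of the Mizohata--Takeuchi-type estimate for the hyperbolic paraboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Wang proved weighted $L^2$ estimates for the extension operator of the hyperbolic paraboloid in $\R^3$, using the bilinear refined decoupling theorem of Demeter and Wu. We give a short self-contained proof of their three main theorems that uses no decoupling theorem. It rests on the Fourier support of a fourfold product, the Cauchy--Schwarz inequality, and the Whitney decomposition for pairs of intervals. It also improves the loss $C_\eps R^\eps$ to $\exp(C\sqrt{\log R\log\log R})$.
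\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}
Write $z=(x_1,x_2,t)$ and $e(s)=e^{2\pi is}$. For $R\ge1$ let
\begin{gather*}
Eg(z)=\int_{[-1,1]^2}e(x_1\xi+x_2\eta+t\xi\eta)\,g(\xi,\eta)\,d\xi\,d\eta,\\
\mathcal N_R=\{(\xi,\eta,s):|\xi|,|\eta|\le1,\ |s-\xi\eta|\le1/R\}.
\end{gather*}
Let $R_0$ be the power of $4$ with $R_0\le R<4R_0$. Let $\Theta$ be the family of dyadic rectangles
\[
\theta=(c_1,c_2)+[0,\delta_1)\times[0,\delta_2)\subset[-1,1)^2,
\qquad \delta_1,\delta_2\le1,\quad\delta_1\delta_2=1/R_0 .
\]
The rectangles of one \emph{shape} $(\delta_1,\delta_2)$ partition $[-1,1)^2$, and there are at most $\Lambda=\log_2(2R)$ shapes. Put $g_\theta=g1_\theta$, $\widehat{f_\theta}=\widehat f\,1_{\theta\times\R}$, and
\[
U_\theta z=\big(\delta_1(x_1+c_2t),\ \delta_2(x_2+c_1t),\ \delta_1\delta_2t\big),
\qquad T_\theta=U_\theta^{-1}[-1,1]^3 .
\]
Thus $|T_\theta|=8R_0^2$. We write $T\parallel T_\theta$ if $T$ is a translate of $T_\theta$. For a line $\ell$, we write $\ell\perp\supp g$ if $\ell$ is parallel to $(-\eta,-\xi,1)$ for some $(\xi,\eta)\in\supp g$. The $1$-neighbourhood of $\ell$ is $N_1(\ell)$, and $B_R$ is the ball of radius $R$ about the origin.

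The most refined estimate in \cite{KW} is stated with the following wave packets. Fix a Schwartz function $\psi$ with $\widehat\psi\ge0$ supported in $[-\frac12,\frac12]^3$ and equal to $1$ on $[-\frac14,\frac14]^3$. Let $\T_\theta$ consist of the boxes $T=T_\theta+U_\theta^{-1}k/8$, $k\in\Z^3$. With $c_\theta=(c_1,c_2,c_1c_2)$, set
\begin{gather*}
\psi_T(z)=\det(8U_\theta)^{1/2}e(c_\theta\cdot z)\,\psi(8U_\theta z-k),
\qquad f_T=\langle f_\theta,\psi_T\rangle\psi_T,\\
\chi_T(z)=(1+|8U_\theta z-k|)^{-1000}.
\end{gather*}

\begin{theorem}[Kim--Wang {\cite[Theorems 1.1--1.3]{KW}}]\label{thm:KW}
For every $\eps>0$, the following hold with $\mathcal C_R=C_\eps R^\eps$, for all $R\ge1$ and all weights $w\ge0$. If $f\in L^2(\R^3)$ and $\supp\widehat f\subset\mathcal N_R$, then
\begin{align}
\int|f|^2w&\le\mathcal C_R\Big(\sum_{\theta\in\Theta}\sum_{T\in\T_\theta}\frac{\|f_T\|_2^2}{|T|}\int w^2\chi_T\Big)^{1/2}\|f\|_2,\label{eq:1}\\
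\int|f|^2w&\le\mathcal C_R\max_{\theta:\,f_\theta\ne0}\ \sup_{T\parallel T_\theta}\Big(\frac1{|T|}\int_Tw^2\Big)^{1/2}\|f\|_2^2.\label{eq:2}
\end{align}
If $g\in L^2([-1,1]^2)$, then
\begin{align}
\int_{B_R}|Eg|^2w&\le\mathcal C_R\max_{\theta:\,g_\theta\ne0}\ \sup_{T\parallel T_\theta}\Big(\int_Tw^2\Big)^{1/2}\|g\|_2^2,\label{eq:3}\\
\int_{B_R}|Eg|^2w&\le\mathcal C_RR^{1/2}\sup_{\ell\perp\supp g}\Big(\int_{N_1(\ell)}w^2\Big)^{1/2}\|g\|_2^2,\label{eq:4}\\
\int_{B_R}|Eg|^2w&\le\mathcal C_RR^{1/2}\sup_{\ell\perp\supp g}\Big(\int_\ell w\Big)\|g\|_2^2.\label{eq:5}
\end{align}
\end{theorem}

\subsection{Previous work}
For strictly convex surfaces of nonzero curvature, the analogous estimates are due to Carbery, Iliopoulou and Wang \cite{CIW}, who used the refined decoupling theorem of \cite{GIOW}. The Mizohata--Takeuchi conjecture predicted \eqref{eq:5} with no loss in $R$. Cairo \cite{Cai} disproved it, and some power loss is now known to be necessary \cite{CGKOZZ}. The family $\Theta$ comes from the decoupling theorem of Guth, Maldague and Oh \cite{GMO}.

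The only previous proof of Theorem~\ref{thm:KW} that we know is that of \cite{KW}. It uses a broad--narrow induction, spatial localization and pigeonholing of wave packets to reduce to the bilinear refined decoupling theorem of Demeter and Wu \cite[Theorem 1.10]{DW}. That theorem is in turn proved by a further broad--narrow iteration, with three auxiliary scales and a stopping time. Short proofs of unrefined decoupling inequalities for this surface are known \cite[Section 2]{DW}, \cite{Oh}, but the argument of \cite{KW} needs the refined one.

\subsection{What is new}
We give a direct proof of the following inequality, from which Theorem~\ref{thm:KW} follows quickly.

\begin{theorem}\label{thm:main}
Let $f\in L^2(\R^3)$ with $\supp\widehat f\subset\mathcal N_R$. Suppose that integrable functions $\mu_\theta$, $\theta\in\Theta$, satisfy
\begin{equation}\label{eq:maj}
|f_\theta(z)|^2\le\mu_\theta(z),\qquad
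\mu_\theta(z+h)\le(1+|U_\theta h|)^M\mu_\theta(z)\qquad(z,h\in\R^3),
\end{equation}
and put $\mu=\sum_{\theta\in\Theta}\mu_\theta$. Then for every integer $j\ge1$,
\[
\int\frac{|f|^4}{\mu}\le R^{3/j}(C\Lambda)^{2j+4}\int\mu,
\]
where $C$ depends only on $M$.
\end{theorem}

Optimizing in $j$ gives Theorem~\ref{thm:KW} with the explicit loss
\begin{equation}\label{eq:loss}
\mathcal C_R=\exp\big(C\sqrt{\log R\,\log\log R}\,\big)\qquad(R\ge16).
\end{equation}

Theorem~\ref{thm:main} is essentially the dual form of \eqref{eq:1}, so our main contribution is its proof. The proof is a single induction. It uses no decoupling, restriction or Kakeya estimate, no broad--narrow analysis and no pigeonholing, and it has no tails to discard. Wave packets enter only in Section~\ref{sec:deduce}, to match the formulation of \eqref{eq:1}.

Here is the idea. Four points of the surface form a parallelogram exactly when their projections form a parallelogram whose sides $p,q$ satisfy $p_1q_2+p_2q_1=0$, that is, have opposite slopes. Let $A,B$ be separated pieces of a $D\times D/L$ strip of slope $\lambda\sim1$, and expand $\int|f_A|^2|f_B|^2$. In a surviving term the side $p$ joins $A$ to $B$. So the side $q$ has slope close to $-\lambda$, runs across the strip, and has length $O(D/L)$. These sides $q$ can be grouped into configurations of the same kind as $(A,B)$, about $L$ times shorter. If $L=R^\eps$, the process stops after $O(1/\eps)$ steps. The denominator $\mu$ passes through each step by Cauchy--Schwarz.

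The change of sign of the slope, and the reappearance of a bilinear expression inside a thin strip, come from the proof of unrefined bilinear decoupling in \cite[Section 2]{DW}. That proof credits an earlier argument for the elliptic paraboloid. The description of $L^4$ norms by such parallelograms is standard; see for example \cite{HK}. Whitney decompositions were used for bilinear reductions in \cite{TVV}, in product form in \cite{Lee,Var}, and for decoupling in \cite{GLYZ}.

\subsection*{Conventions}
Implicit constants depend only on $M$ and on fixed Schwartz functions; in particular they never depend on $j$. By \eqref{eq:maj}, each $\mu_\theta$ is either everywhere positive or identically zero, and in the second case $f_\theta=0$. We read $0/0$ as $0$.

\section{Two elementary tools}

\subsection*{Cauchy--Schwarz}
For nonnegative $F_i,\nu_i$, with $F_i=0$ whenever $\nu_i=0$,
\begin{equation}\label{eq:CS}
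\sum_i\nu_i\le N\nu\quad\Longrightarrow\quad
\frac{(\sum_iF_i)^2}{\nu}\le N\sum_i\frac{F_i^2}{\nu_i}.
\end{equation}

\subsection*{Whitney decomposition with base $r>0$}
Consider the intervals $[kd,(k+1)d)$ with $k\in\Z$ and $d\in\{r,2r,4r,\dots\}$. Two intervals of the same length are \emph{neighbours} if they are equal or adjacent. A pair $(I,I')$ of the same length is \emph{near} if $I,I'$ are neighbours of length $r$. It is \emph{far} if $I,I'$ are not neighbours but their parents are.

The products $I\times I'$, over all near and far pairs, partition $\R^2$. Indeed, the intervals containing two given points are neighbours at all large scales, and parents of neighbours are neighbours. Each interval belongs to $O(1)$ pairs. For $(x,x')\in I\times I'$ we have $|x-x'|<2r$ if the pair is near, and $d<|x-x'|<4d$ if it is far and has length $d$.

\section{Thin pairs}\label{sec:thin}

In this section $f_n$ and $\mu_n$ are functions indexed by a finite subset of $\Z^2$. We assume that $|f_n|^2\le\mu_n\in L^1$ and
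\begin{equation}\label{eq:unit}
\begin{gathered}
\supp\widehat{f_n}\subset\{(\xi,\eta,s):(\xi,\eta)\in n+[0,1]^2,\ |s-\xi\eta|\le1\},\\
\mu_n(z+h)\le\big(1+|(h_1+n_2h_3,\ h_2+n_1h_3,\ h_3)|\big)^M\mu_n(z).
\end{gathered}
\end{equation}
For sets of indices $A,B$ put
\[
f_A=\sum_{n\in A}f_n,\qquad\mu_A=\sum_{n\in A}\mu_n,\qquad
Q(A,B)=\int\frac{|f_Af_B|^2}{\mu_{A\cup B}}.
\]

\begin{definition}
Let $L,D\ge1$ and $1/8\le|\lambda|\le8$. A pair $(A,B)$ of nonempty sets of indices is \emph{$L$-thin, with length $D$ and slope $\lambda$}, if
\begin{itemize}
\item every difference $p$ of two points of $A\cup B$ has $|p_1|\le4D$ and $|p_2-\lambda p_1|\le D/L$;
\item every $p\in B-A$ has $|p_1|\ge D$.
\end{itemize}
\end{definition}

In the next two lemmas $(A,B)$ is such a pair, and
\[
\Gamma=\{q\in\Z^2:|q_2+\lambda q_1|\le C_1+|q_1|/L\}
\]
is a narrow sector of the opposite slope. Here $C_1$ is a large absolute constant. The first lemma contains all the Fourier analysis in the proof of Theorem~\ref{thm:main}.

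\begin{lemma}\label{lem:res}
If $\mu_{A\cup B}\not\equiv0$, there is a weight $v\sim1/\mu_{A\cup B}$ such that, for $a,a'\in A$ and $b,b'\in B$,
\[
\int f_a\overline{f_{a'}}\,\overline{f_b}f_{b'}\,v=0
\qquad\text{unless } a'-a\in\Gamma\text{ and }b'-b\in\Gamma.
\]
\end{lemma}

\begin{proof}
Fix $c\in A$. Compose all the functions with the shear $z\mapsto(x_1-c_2t,x_2-c_1t,t)$, multiply each $f_n$ by $e(-c_1x_1-c_2x_2+c_1c_2t)$, and relabel $n$ as $n-c$. This translates $(\xi,\eta)$ by $-c$ and leaves $s-\xi\eta$ unchanged. It preserves \eqref{eq:unit} and the assertion of the lemma. So we may assume $0\in A$, and then $|n|\lesssim D$ on $A\cup B$.

Put $\nu=\mu_{A\cup B}$. By \eqref{eq:unit}, the ratio $\nu(z)/\nu(z-h)$ and its reciprocal are both $\lesssim(1+|(h_1,h_2,Dh_3)|)^M$. Fix a nonzero Schwartz function $\phi\ge0$ with $\widehat\phi$ supported in the unit ball, and define
\[
\phi_D(h)=D\phi(h_1,h_2,Dh_3),\qquad v=(1/\nu)*\phi_D .
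\]
The bounds on the ratio give $v\sim1/\nu$.

Let $G=f_a\overline{f_{a'}}\,\overline{f_b}f_{b'}$. Then $|G|v\lesssim\nu\in L^1$, so Fubini's theorem applies. If $\int Gv\ne0$, then $\int G(z)\phi_D(z-y)\,dz\ne0$ for some $y$, and hence $\supp\widehat G$ meets $[-1,1]^2\times[-D,D]$. Every frequency of $f_n$, $n\in A\cup B$, has the form $(n+O(1),\,n_1n_2+O(D))$. Therefore
\[
a-a'-b+b'=O(1),\qquad a_1a_2-a_1'a_2'-b_1b_2+b_1'b_2'=O(D).
\]
Put $p=b-a$ and $q=a'-a$. The first relation says $b'=a+p+q+O(1)$, and the second then becomes $p_1q_2+p_2q_1=O(D)$. Thus
\[
|p_1|\,|q_2+\lambda q_1|=\big|(p_1q_2+p_2q_1)-q_1(p_2-\lambda p_1)\big|\le O(D)+|q_1|D/L .
\]
Divide by $|p_1|\ge D$. If $C_1$ is large enough, both $q$ and $b'-b=q+O(1)$ lie in $\Gamma$.
\end{proof}

The second lemma covers the surviving pairs of indices by shorter thin pairs.

\begin{lemma}\label{lem:cover}
There is an absolute constant $C_0\ge1$ with the following property. Suppose $L\ge C_0$, and let $S$ be $A$ or $B$. Then $\{(n,n')\in S\times S:n'-n\in\Gamma\}$ is contained in a disjoint union
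\[
\mathcal E_S=\mathcal E_S^0\sqcup\bigsqcup_{(A',B')\in\mathcal F_S}A'\times B'\ \subset\ S\times S
\]
such that
\begin{enumerate}
\item[(i)] $n'-n$ takes $O(L)$ values on $\mathcal E_S^0$;
\item[(ii)] each $(A',B')\in\mathcal F_S$ is $(L/C_0)$-thin, with length at most $C_0D/L$;
\item[(iii)] each index lies in $A'\cup B'$ for $O(\log_2 2D)$ pairs $(A',B')\in\mathcal F_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the Whitney decomposition with base $L$ to the first coordinates $(n_1,n_1')$. Let $\mathcal E_S^0$ consist of the $(n,n')\in S\times S$ with $q=n'-n\in\Gamma$ whose first coordinates lie in a near pair. For these, $|q_1|<2L$ and $|q_2+\lambda q_1|\le C_1+2$. This gives (i).

Now let $(I,I')$ be a far pair of length $d\ge L$, and put $\gamma=C_1+4$. Partition the plane into the strips
\[
\Sigma_k=\{n:k\gamma d/L\le n_2+\lambda n_1<(k+1)\gamma d/L\},\qquad k\in\Z.
\]
If $n_1\in I$, $n_1'\in I'$ and $q=n'-n\in\Gamma$, then $|q_2+\lambda q_1|\le C_1+4d/L\le\gamma d/L$. So $n$ and $n'$ lie in equal or adjacent strips. Let $\mathcal F_S$ consist of all pairs of nonempty sets
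\[
A'=\{n\in S\cap\Sigma_k:n_1\in I\},\qquad B'=\{n\in S\cap\Sigma_{k'}:n_1\in I'\},
\]
where $(I,I')$ is far and $|k-k'|\le1$. The resulting union $\mathcal E_S$ is disjoint and contains the required set.

A difference $p$ of two points of $A'\cup B'$ has $|p_1|\le4d$ and $|p_2+\lambda p_1|\le2\gamma d/L$. If $p\in B'-A'$, then also $|p_1|>d$. Hence $(A',B')$ is $(L/C_0)$-thin, with length $d$ and slope $-\lambda$, provided $C_0\ge2\gamma$.

Any $p\in B'-A'$ is also a difference of two points of $S$. So $d<|p_1|\le4D$, and
\[
\frac d4\le2|\lambda p_1|\le|p_2+\lambda p_1|+|p_2-\lambda p_1|\le(8\gamma+1)\frac DL .
\]
This proves (ii) with $C_0=32\gamma+4$. Finally, only $O(\log_2 2D)$ lengths $d\in[1,4D]$ occur, and an index lies in $O(1)$ pairs of each length. This gives (iii).
\end{proof}

\begin{proposition}\label{prop:thin}
There is $C_2=C_2(M)$ such that the following holds for all $K\ge1$ and all integers $j\ge0$. If $(A,B)$ is $C_0^jK$-thin with length $D<K^j$, then
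\[
Q(A,B)\le K^2(C_2\log_2 2D)^{2j}\int\mu_{A\cup B}.
\]
\end{proposition}

\begin{proof}
We induct on $j$. The case $j=0$ is vacuous, since $D\ge1$. Let $j\ge1$, $L=C_0^jK$ and $m=\log_2 2D\ge1$. We may assume $\mu_{A\cup B}\not\equiv0$. For $S=A,B$ put
\[
V_S=\sum_{(n,n')\in\mathcal E_S}f_n\overline{f_{n'}} .
\]
Expand $|f_A|^2|f_B|^2$. By Lemma~\ref{lem:res}, every term not indexed by $\mathcal E_A\times\mathcal E_B$ integrates to zero against $v$. Hence
\begin{equation}\label{eq:key}
Q(A,B)\sim\int|f_A|^2|f_B|^2v=\int V_A\overline{V_B}\,v
\lesssim\int\frac{|V_A|^2}{\mu_A}+\int\frac{|V_B|^2}{\mu_B}.
\end{equation}
For fixed $q$ we have $\sum_{n,\,n+q\in S}|f_nf_{n+q}|\le\mu_S$. So (i) gives
\[
|V_S|\lesssim L\mu_S+\sum_{(A',B')\in\mathcal F_S}|f_{A'}f_{B'}| .
\]
By (iii), $\sum_{\mathcal F_S}\mu_{A'\cup B'}\lesssim m\mu_S$. By (ii), each $(A',B')$ is $C_0^{j-1}K$-thin with length at most $D/K<K^{j-1}$. Thus \eqref{eq:CS} and the induction hypothesis give
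\[
\int\frac{|V_S|^2}{\mu_S}
\lesssim L^2\int\mu_S+m\sum_{\mathcal F_S}Q(A',B')
\lesssim K^2\big(C_0^{2j}+m^2(C_2m)^{2j-2}\big)\int\mu_S .
\]
If $C_2\ge C_0$, the bracket is at most $(C_0^2+1)C_2^{-2}(C_2m)^{2j}$. The implicit constants here and in \eqref{eq:key} do not depend on $j$ or $C_2$. So the induction closes when $C_2$ is large enough.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Since $\mathcal N_R\subset\mathcal N_{R_0}$, we may assume $R=R_0$. Put $K=R^{1/(2j)}$ and $L=C_0^jK$. For a rectangle $\tau$, define $f_\tau$ by $\widehat{f_\tau}=\widehat f\,1_{\tau\times\R}$. We bound $|f|^2$ pointwise by a multiple of $\mu$ plus a sum over thin pairs.

\subsection*{Step 1: separated rectangles}
Apply the Whitney decomposition with base $1/R$ to $(\xi,\xi')$. For each resulting pair $(I,I')$, near or far, apply it with base $1/(R|I|)$ to $(\eta,\eta')$. This partitions $[-1,1)^2\times[-1,1)^2$ into products $\tau\times\tau'$, where $\tau=I\times J$ and $\tau'=I'\times J'$. Thus $|f|^2=\sum f_\tau\overline{f_{\tau'}}$, and each rectangle occurs in $O(1)$ terms. The far pairs that occur have length at most $1/2$, because for $d\ge1$ the two intervals meeting $[-1,1)$ are neighbours.

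If $(J,J')$ is near, then $\tau,\tau'\in\Theta$. Since $2|f_\tau f_{\tau'}|\le\mu_\tau+\mu_{\tau'}$, these terms sum to $O(\mu)$. If $(J,J')$ is far, then $1/(R|I|)\le|J|\le1/2$. So $|I|>1/R$, and $(I,I')$ is far as well. Hence
\begin{equation}\label{eq:far}
|f|^2\lesssim\mu+\sum_{(I,I'),\,(J,J')\text{ far}}|f_\tau f_{\tau'}| .
\end{equation}

\subsection*{Step 2: cutting into thin pairs}
Fix a term of this sum. The number $R|I||J|$ is a power of $2$ in $[1,R/4]$. So it equals $D^2$ or $2D^2$, where $D$ is a power of $2$ with $1\le D<R^{1/2}=K^j$. Choose the shape
\[
\delta_1=|I|/D,\qquad\delta_2=1/(R\delta_1).
\]
Then $|J|/\delta_2\in\{D,2D\}$, so $\tau$ and $\tau'$ are unions of members of $\Theta$ of this shape. Label the one with corner $(\delta_1n_1,\delta_2n_2)$ by $n\in\Z^2$. After composition with $z\mapsto(x_1/\delta_1,x_2/\delta_2,Rt)$, the functions $f_\theta,\mu_\theta$ satisfy \eqref{eq:unit}. This dilation multiplies both sides of Proposition~\ref{prop:thin} by the same factor, so we may apply the proposition in the original variables.

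If $a$ labels a rectangle in $\tau$ and $b$ labels one in $\tau'$, then
\[
D<|b_1-a_1|<4D,\qquad D<|b_2-a_2|<8D.
\]
Using a square grid of mesh $D/(18L)$, cut the labels in $\tau$ into $O(L^2)$ nonempty sets $A$, and those in $\tau'$ into $O(L^2)$ nonempty sets $B$.

Each pair $(A,B)$ is $L$-thin with length $D$. To see this, choose $a\in A$ and $b\in B$, and let $\lambda$ be the slope of $b-a$. Then $1/4<|\lambda|<8$. The function $n_2-\lambda n_1$ takes the same value at $a$ and $b$, and it varies by at most $9D/(18L)$ on each of $A$ and $B$. So it varies by at most $D/L$ on $A\cup B$.

\subsection*{Step 3: summation}
Let $\mathcal F$ be the collection of all these pairs, over all terms in \eqref{eq:far}, with $A$ and $B$ regarded as subsets of $\Theta$. A given $\theta\in\Theta$ lies in at most $\Lambda^2$ dyadic rectangles inside $[-1,1)^2$. So it belongs to $A\cup B$ for $O(L^2\Lambda^2)$ pairs in $\mathcal F$. Therefore
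\[
|f|^2\lesssim\mu+\sum_{\mathcal F}|f_Af_B|,\qquad
\sum_{\mathcal F}\mu_{A\cup B}\lesssim L^2\Lambda^2\mu .
\]
By \eqref{eq:CS} and Proposition~\ref{prop:thin},
\[
\int\frac{|f|^4}\mu\lesssim\int\mu+L^2\Lambda^2\sum_{\mathcal F}Q(A,B)
\lesssim L^4\Lambda^4K^2(C_2\Lambda)^{2j}\int\mu .
\]
Since $L^4K^2=C_0^{4j}R^{3/j}$, Theorem~\ref{thm:main} follows. \qed

\section{Proof of Theorem \ref{thm:KW}}\label{sec:deduce}

\subsection*{Proof of \eqref{eq:1}}
Write $f_\theta(z)=\det(8U_\theta)^{1/2}e(c_\theta\cdot z)F(8U_\theta z)$. Every frequency of $f_\theta$ has the form $c_\theta+U_\theta^{\mathsf T}(\alpha,\beta,\alpha\beta+\sigma)$ with $\alpha,\beta\in[0,1]$ and $|\sigma|\le1$. So $\widehat F$ is supported in $[-\frac14,\frac14]^3$. Expanding $\widehat F$ in a Fourier series on $[-\frac12,\frac12]^3$ and multiplying by $\widehat\psi$ gives
\[
f_\theta=\sum_{T\in\T_\theta}f_T,\qquad
\sum_{T\in\T_\theta}\|f_T\|_2^2=\|\psi\|_2^2\|f_\theta\|_2^2 .
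\]
We have $|f_T|\lesssim\|f_T\|_2|T|^{-1/2}\chi_T$ and $\sum_{T\in\T_\theta}\chi_T\lesssim1$. By Cauchy--Schwarz, for a suitable constant $C$,
\[
|f_\theta|^2\le\mu_\theta:=C\sum_{T\in\T_\theta}\frac{\|f_T\|_2^2}{|T|}\chi_T .
\]
Since $\chi_T(z+h)\le(1+8|U_\theta h|)^{1000}\chi_T(z)$, condition \eqref{eq:maj} holds with $M=8000$. Plancherel's theorem, applied to each shape, gives
\begin{equation}\label{eq:mass}
\int\mu\sim\sum_{\theta\in\Theta}\sum_{T\in\T_\theta}\|f_T\|_2^2\lesssim\Lambda\|f\|_2^2 .
\end{equation}
By Cauchy--Schwarz and Theorem~\ref{thm:main},
\[
\int|f|^2w\le\Big(\int w^2\mu\Big)^{1/2}\Big(\int\frac{|f|^4}\mu\Big)^{1/2}
\lesssim R^{3/(2j)}(C\Lambda)^{j+3}\Big(\int w^2\mu\Big)^{1/2}\|f\|_2 .
\]
A fixed $j>3/\eps$ gives \eqref{eq:1} with $\mathcal C_R=C_\eps R^\eps$. The choice $j=\lceil\sqrt{\log R/\log\log R}\,\rceil$ gives it with the constant \eqref{eq:loss}.

The remaining deductions are routine and follow \cite{KW}. They lose at most a factor $O(\Lambda^{1/2})$, which either form of $\mathcal C_R$ absorbs.

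\subsection*{Proof of \eqref{eq:2}}
Tiling $\R^3$ by translates of $T_\theta$ gives $\int w^2\chi_T\lesssim\sup_{T'\parallel T_\theta}\int_{T'}w^2$ for $T\in\T_\theta$. If $f_\theta=0$, all its packets vanish. Now use \eqref{eq:1} and \eqref{eq:mass}.

\subsection*{Proof of \eqref{eq:3}}
Fix a Schwartz function $\kappa$ on $\R$ with $\supp\widehat\kappa\subset[-1,1]$ and $|\kappa|\ge1$ on $[-1,1]$. Put $f(z)=\kappa(t/R)Eg(z)$, so that $|Eg|\le|f|$ on $B_R$ and
\[
\widehat f(\xi,\eta,s)=R\,\widehat\kappa\big(R(s-\xi\eta)\big)g(\xi,\eta).
\]
Then $\supp\widehat f\subset\mathcal N_R$ and $\|f\|_2^2\sim R\|g\|_2^2$. Also $f_\theta=0$ whenever $g_\theta=0$. Since $|T_\theta|\sim R^2$, \eqref{eq:2} yields
\begin{equation}\label{eq:ext}
\int|f|^2w\lesssim\mathcal C_R\max_{\theta:\,g_\theta\ne0}\ \sup_{T\parallel T_\theta}\Big(\int_Tw^2\Big)^{1/2}\|g\|_2^2 ,
\end{equation}
which implies \eqref{eq:3}.

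\subsection*{Proof of \eqref{eq:4}}
Suppose $g_\theta\ne0$, and choose $(\xi,\eta)\in\theta\cap\supp g$. The fibres of the map $\pi(z)=(x_1+\eta t,\,x_2+\xi t)$ are lines $\ell\perp\supp g$. On $T_\theta$ we have
\[
|x_1+\eta t|\le|x_1+c_2t|+\delta_2|t|\le2/\delta_1,
\]
and likewise $|x_2+\xi t|\le2/\delta_2$. So for $T\parallel T_\theta$, the set $\pi(T)$ is covered by at most $16R$ unit squares. The preimage of each square lies in $N_1(\ell)$, where $\ell$ is the fibre over its centre. Hence
\begin{equation}\label{eq:lines}
\int_Tw^2\le16R\sup_{\ell\perp\supp g}\int_{N_1(\ell)}w^2,
\qquad
\int_Tw\le16R\sup_{\ell\perp\supp g}\int_\ell w,
\end{equation}
the second bound by Fubini's theorem. The first bound and \eqref{eq:3} give \eqref{eq:4}.

\subsection*{Proof of \eqref{eq:5}}
Assume $g\ne0$. Put $W=\sup_{\ell\perp\supp g}\int_\ell w$, $\rho(z)=(1+|z|)^{-4}$ and $\widetilde w=w*\rho$. The function $f$ above has Fourier support in $[-2,2]^3$, so it equals its convolution with a fixed Schwartz function. Cauchy--Schwarz gives $|f|^2\lesssim|f|^2*\rho$, and therefore
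\[
\int_{B_R}|Eg|^2w\lesssim\int|f|^2\widetilde w .
\]
By Fubini's theorem, $w$ has integral $O(W)$ on every unit ball, so $\widetilde w\lesssim W$. Let $T\parallel T_\theta$ with $g_\theta\ne0$. Averaging the second bound in \eqref{eq:lines} over translates of $T$ gives $\int_T\widetilde w\lesssim RW$. Thus $\int_T\widetilde w^2\lesssim RW^2$, and \eqref{eq:ext} with the weight $\widetilde w$ gives \eqref{eq:5}. \qed

\end{document}
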